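# Exact maximum number of multiple echo signals at excitation by n wide radio-frequency pulses

Claude

*Autonomous unpublished manuscript*

## Abstract

The response of an inhomogeneously broadened spin system to $n$ wide rectangular radio-frequency pulses is calculated from the Bloch equations with relaxation. The durations, amplitudes and frequencies of the pulses are arbitrary. Echo signals are identified with the singular points of the intensity envelope in the limit of large pulse areas.

Besides the known echoes, whose moments are fixed by the pulse fronts, there are caustic echoes, whose moments depend on the amplitudes and frequencies. The maximum total number of echoes is proved to be exactly
$$n\,9^{n-1}+\tfrac12\,(3^{n-1}-1).$$
For two pulses it is nineteen rather than thirteen, and the six additional moments are found in closed form. For three pulses it is 247 rather than 121.

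The upper bound rests on a new sharp estimate for the number of real zeros of a sum of point-charge potentials, averaged over the signs of the charges.

## 1. Introduction

A sequence of $N$ short radio-frequency (RF) pulses is followed by at most $(3^{N-1}-1)/2$ echo signals. They are enumerated by coherence pathways [1–3]. Wide pulses give additional signals, which have been studied extensively in magnets [4–7].

Zviadadze, Mamniashvili, Lepsveridze and Akhalkatsi [8] (see also [9]) treated two wide pulses of different amplitudes and frequencies. They found that the four pulse fronts act like four short pulses, and concluded that there are at most thirteen echoes. For $n$ pulses the same analogy gives $(3^{2n-1}-1)/2$.

This analogy counts the terms in the magnetization of one isochromat. The observed signal is an integral over isochromats, and the precession frequency in the effective field is a nonlinear function of the detuning. That nonlinearity is known to shape single-pulse signals [10] and nutation echoes under a double pulse [11]. Satellites due to a distribution of the RF enhancement factor are also known [12]. To our knowledge, the number of echoes that remains after integration over the line has not been determined for pulses of different amplitudes and frequencies. It is determined here for every $n$.

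The problem leads to the zeros of sums of the functions $[(x-\delta_k)^2+a_k^2]^{-3/2}$. Binyamini, Kiro, Logunov, Novikov and Zakharov [13, Theorem 1.2] proved that a nonzero linear combination of $m$ such functions has at most $2(m-1)$ distinct real zeros; see also [14, 15]. That bound is sharp for one combination, but it overestimates the number of caustic echoes by a factor tending to two. Section 5 shows that the average over all choices of signs is at most $m-1$, which gives the exact answer.

## 2. Statement of problem

As in [8], different isochromats are independent, and the dynamic frequency shift and the Rabi inhomogeneous broadening are neglected. An isochromat is labelled by its frequency offset $x\in\mathbb R$. The line shape $g(x)$ is any positive real-analytic function in $L^1\cap L^2$, for example a Gaussian or a Lorentzian.

Pulse $k=1,\dots,n$ has duration $\lambda\tau_k>0$, Rabi frequency $a_k>0$ and detuning $x-\delta_k$. The constant $\delta_k$ accounts for the carrier frequency and for a uniform jump of the hyperfine field. The delay after pulse $k<n$ is $\lambda d_k>0$. The relaxation rates are $T_{1,2}^{-1}=\gamma_{1,2}/\lambda$, with arbitrary $\gamma_{1,2}\ge0$. Wide pulses correspond to $\lambda\to\infty$.

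With time measured in units of $\lambda$, the magnetization starts from $\mathbf M=\mathbf e_3$ and obeys
$$\dot{\mathbf M}=\lambda\,\mathbf h\times\mathbf M-\gamma_2(M_1\mathbf e_1+M_2\mathbf e_2)-\gamma_1(M_3-1)\mathbf e_3. \tag{1}$$
Here $\mathbf h=(a_k,0,x-\delta_k)$ during pulse $k$, and $\mathbf h=(0,0,x)$ otherwise. RF phases and changes of rotating frame are rotations about $\mathbf e_3$ that do not depend on $x$. They are collected into arbitrary fixed angles $\varphi_k$, added to the precession angles in the delays.

Let $m_\lambda(x)$ be the value of $M_1+iM_2$ at the end of the last pulse, and count the time $t>0$ from that moment. The signal is
$$S_\lambda(t)=e^{-\gamma_2t}\int g(x)\,m_\lambda(x)\,e^{i\lambda xt}\,dx. \tag{2}$$
Its intensity, averaged over fast beats, is described by the weak limit of measures
$$I=\lim_{\lambda\to\infty}\frac{\lambda}{2\pi}|S_\lambda(t)|^2\,dt, \tag{3}$$
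which will be called the *envelope*.

**Definition.** A time $t_0>0$ is an *echo moment* if there is no neighbourhood of $t_0$ in which $I$ has a real-analytic density.

Thus spikes, divergences and sharp fronts are counted. Smooth humps are not counted, since their number depends on the shape of $g$. For two pulses of equal amplitude and frequency and generic durations, this definition gives exactly the thirteen known echoes (Section 6).

The problem is to find the echo moments and their largest possible number.

## 3. Solution of the Bloch equations

### *Regions occupied by pulses*

Put
$$\Omega_k=\sqrt{(x-\delta_k)^2+a_k^2},\qquad \cos\theta_k=\frac{x-\delta_k}{\Omega_k},\qquad \sin\theta_k=\frac{a_k}{\Omega_k}.$$
In a frame tilted by the angle $\theta$, introduce the components
$$c_{\pm1}=\frac{M_1\cos\theta-M_3\sin\theta\mp iM_2}{\sqrt2},\qquad c_0=M_1\sin\theta+M_3\cos\theta .$$
They are obtained from the components at $\theta=0$ by a real orthogonal matrix $W(\theta)$. For $\sigma,\rho=\pm1$ its entries are
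$$W_{\sigma\rho}=\frac{\cos\theta+\sigma\rho}{2},\qquad W_{0\rho}=-W_{\sigma0}=\frac{\sin\theta}{\sqrt2},\qquad W_{00}=\cos\theta. \tag{4}$$

During a pulse (the index $k$ is omitted), equation (1) becomes
$$\dot c_\sigma=-i\sigma\lambda\Omega c_\sigma-\gamma_2c_\sigma-(\gamma_1-\gamma_2)W_{\sigma0}\sum_\rho W_{\rho0}c_\rho+\gamma_1W_{\sigma0},\qquad \sigma=0,\pm1 .$$
The variables $e^{i\sigma\lambda\Omega t}c_\sigma$ and their time derivatives are bounded uniformly in $\lambda$ and $x$. In the equations for these variables, the off-diagonal terms and the source terms with $\sigma\ne0$ carry factors $e^{ij\lambda\Omega t}$ with $j\ne0$. One integration by parts shows that they contribute $O(1/\lambda\Omega)$.

Since $\Omega\ge a$, the pulse acts, uniformly in $x$, as
$$c_\sigma\to e^{-i\sigma\lambda\Omega\tau-\Gamma_\sigma\tau}c_\sigma+r\,\mathbf 1_{\sigma=0}+O(\lambda^{-1}), \tag{5}$$
where
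$$\Gamma_\sigma=\gamma_2+(\gamma_1-\gamma_2)W_{\sigma0}^2,\qquad r=\gamma_1\cos\theta\int_0^\tau e^{-\Gamma_0s}ds .$$

### *Regions of free evolution*

In a delay, (5) holds exactly with $\theta=0$, with $\tau$ replaced by $d_k$, and with $\lambda\Omega\tau$ replaced by $\lambda xd_k+\varphi_k$.

### *The whole sequence*

A *pathway* $p=(\varepsilon,\eta)$ assigns an index $\varepsilon_k\in\{0,\pm1\}$ to each pulse and an index $\eta_k\in\{0,\pm1\}$ to each delay. Set $\eta_0=0$ and $\eta_n=-1$. Since $M_1+iM_2=\sqrt2\,c_{-1}$ at $\theta=0$, composing the maps (5) gives
$$m_\lambda(x)=\sum_pA_p(x)e^{-i\lambda\Phi_p(x)}+O(\lambda^{-1}),\qquad \Phi_p=\sum_{k=1}^n\varepsilon_k\tau_k\Omega_k+x\sum_{k=1}^{n-1}\eta_kd_k. \tag{6}$$

The amplitude $A_p$ is computed by starting from 1 and following the pathway:

1. At the leading and trailing fronts of pulse $k$, multiply by $W_{\varepsilon_k\eta_{k-1}}(\theta_k)$ and $W_{\varepsilon_k\eta_k}(\theta_k)$, respectively.
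2. In each region, multiply by its damping factor from (5). In delay $k$, multiply also by $e^{-i\eta_k\varphi_k}$.
3. If the index of this region and all earlier indices are zero, add $r$.
4. At the end, multiply by $\sqrt2$.

The amplitudes are bounded real-analytic functions of $x$. Moreover,
$$A_p(x)\ne0\qquad\text{for }x\notin\{\delta_1,\dots,\delta_n\}. \tag{7}$$
Indeed, all entries (4) are then nonzero. As long as the indices are zero, the running amplitude is positive in the delays and has the sign of $\cos\theta_k$ in pulse $k$. The added term $r$ never has the opposite sign. After the first nonzero index, only multiplications by nonzero numbers occur.

## 4. General expression for the envelope

### *The limit of wide pulses*

Introduce the delay function of a pathway and its derivative:
$$T_p(x)=\Phi_p'(x)=\sum_k\varepsilon_k\tau_k\cos\theta_k+\sum_k\eta_kd_k, \tag{8}$$
$$T_p'(x)=F_\varepsilon(x)=\sum_k\varepsilon_kf_k(x),\qquad f_k=\frac{\tau_ka_k^2}{\Omega_k^3}>0. \tag{9}$$
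For special parameters some of the functions $\Phi_p$ coincide. For each distinct function $\Phi$ put $b_\Phi=g\sum_{p:\,\Phi_p=\Phi}A_p$.

**Proposition 1.** *The limit (3) exists. On $t>0$ it equals $e^{-2\gamma_2t}\mu$, where*
$$\int\psi\,d\mu=\sum_\Phi\int\psi\big(\Phi'(x)\big)\,|b_\Phi(x)|^2dx \tag{10}$$
*for every bounded continuous $\psi$.*

*Proof.* Put $u=g\,m_\lambda$, and consider on the whole $t$ axis the measure $\frac{\lambda}{2\pi}\left|\int ue^{i\lambda xt}dx\right|^2dt$. By Plancherel's theorem, its Fourier transform at $s$ is $\int u(x)\overline{u(x+s/\lambda)}\,dx$.

Insert (6), whose error contributes $O(\lambda^{-1})$. Translations are continuous in $L^2$, and $\lambda[\Psi(x+s/\lambda)-\Psi(x)]\to s\Psi'(x)$ uniformly for each phase $\Psi$. The Fourier transform is therefore
$$\sum_{\Phi,\Psi}\int b_\Phi\overline{b_\Psi}\,e^{is\Psi'}e^{i\lambda(\Psi-\Phi)}dx+o(1).$$

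A difference $\Psi-\Phi$ has the form $\sum\alpha_k\Omega_k+\beta x$. It cannot be a nonzero constant, because the constant terms of its expansions at $x\to\pm\infty$ are $\mp\sum\alpha_k\delta_k$. So for $\Psi\ne\Phi$ it is a nonconstant analytic function. The corresponding integral tends to zero by the Riemann–Lebesgue lemma, applied on the intervals of monotonicity.

The diagonal terms are the Fourier transform of $\mu$. Lévy's continuity theorem completes the proof. ∎

The table in [8] lists the times $\Phi_p(x)/x$, at which the phase of an individual isochromat vanishes. By (10), the energy is radiated at the times $\Phi_p'(x)$, at which neighbouring isochromats are in phase. The two agree when $a_k\to0$ and $\delta_k=0$.

### *Classification of echo signals*

Two sets of times are distinguished.

1. The *front moments* are $t_p=T_p(+\infty)=\sum\varepsilon_k\tau_k+\sum\eta_kd_k$. Those with $\varepsilon=0$ are the Hahn echoes. The limit $T_p(-\infty)$ is the front moment of the pathway $(-\varepsilon,\eta)$.
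2. The *caustic moments* are $T_p(x_c)$, where $F_\varepsilon\not\equiv0$ and $F_\varepsilon(x_c)=0$.

Put $K_\varepsilon=\sum\varepsilon_k\tau_ka_k^2$.

**Proposition 2.** *(a) Every echo moment is a front moment or a caustic moment.*

*(b) Suppose that for every $\varepsilon\neq0$ one has $K_\varepsilon\ne0$ and all zeros of $F_\varepsilon$ are simple. Suppose also that the numbers $t_p$ and $T_p(x_c)$, indexed by $p$ and by $(p,x_c)$, are all different. Then each positive one among them is an echo moment.*

*Proof.* (a) Let $t_0$ belong to neither set. A constant $T_p$ equals $t_p$ and contributes nothing near $t_0$. For a nonconstant $T_p$, the solutions of $T_p(x)=t_0$ form a bounded set on which $T_p'\ne0$, so there are finitely many. Near $t_0$ the density of $\mu$ is then a finite sum of terms $|b_\Phi|^2/|\Phi''|$, evaluated on analytic inverse branches. It is analytic.

(b) The $t_p$ are different, so the phases $\Phi_p$ are different and $b_{\Phi_p}=gA_p$. By (7), these functions have only isolated zeros. Let $t_0$ be one of the listed numbers. Remove from $\mu$ the part described below; the rest is analytic near $t_0$ by the argument in (a).

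- If $t_0=t_p$ and $\varepsilon=0$, remove the pathway $p$. It gives an atom of positive mass.
- If $t_0=t_p$ and $\varepsilon\ne0$, remove the tail $x\to+\infty$ of $(\varepsilon,\eta)$ and the tail $x\to-\infty$ of $(-\varepsilon,\eta)$. On both tails $T=t_0-K_\varepsilon/2x^2+O(|x|^{-3})$.
- If $t_0=T_p(x_c)$, remove a small neighbourhood of $x_c$ in the pathway $p$. There $T_p=t_0+\frac12F_\varepsilon'(x_c)(x-x_c)^2+\dots$

In the last two cases the removed measure vanishes on one side of $t_0$ but has positive mass in every neighbourhood of $t_0$. In none of the three cases can it have an analytic density. ∎

Under the assumptions of (b), a caustic with $x_c\notin\{\delta_k\}$ is a true peak. By (7) and (10), on one side of $t_c=T_p(x_c)$ the density of the envelope diverges as
$$e^{-2\gamma_2t_c}\,|g(x_c)A_p(x_c)|^2\left(\frac{2}{|F_\varepsilon'(x_c)|\,|t-t_c|}\right)^{1/2}. \tag{11}$$

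At finite $\lambda$ the divergence is rounded. For $g$ in the Schwartz class and $t-t_c=O(\lambda^{-2/3})$, the standard formula for two coalescing stationary points [16] gives
$$|S_\lambda(t)|=\frac{2\pi e^{-\gamma_2t_c}|g(x_c)A_p(x_c)|}{|\beta|\,\lambda^{1/3}}\left|\operatorname{Ai}\!\left(-\frac{\lambda^{2/3}(t-t_c)}{\beta}\right)\right|+O(\lambda^{-1/2}), \tag{12}$$
where $\beta$ is the real cube root of $F_\varepsilon'(x_c)/2$. The peak thus rises above the surrounding signal by a factor of order $\lambda^{1/6}$.

## 5. Number of echo signals

### *Average number of zeros*

Let $Z(\varepsilon)$ be the number of distinct real zeros of $F_\varepsilon$. Put $Z(\varepsilon)=0$ if $F_\varepsilon\equiv0$.

**Theorem 1.** *Let $f_k=w_k[(x-\delta_k)^2+a_k^2]^{-3/2}$ for $k=1,\dots,m$, with $w_k>0$, $a_k>0$ and real $\delta_k$. Then*
$$2^{-m}\sum_{\varepsilon\in\{\pm1\}^m}Z(\varepsilon)\le m-1. \tag{13}$$

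*Proof.* In Steps 1–4 the points $(\delta_k,a_k)$ are assumed distinct, and the number $Z_0(\varepsilon)$ of sign changes of $F_\varepsilon$ is estimated. The potential in Step 1 and the nodal bound in Step 2 follow the idea of [13]. The improvement comes from Steps 3 and 4, which compare different sign patterns.

**Step 1. A potential in five dimensions.** Write the points of $\mathbb R^5$ as $X=(x,y)$ with $y\in\mathbb R^4$. Let $G_k(X)$ be $w_k$ times the average of $|X-Y|^{-3}$ over the points $Y$ of the three-dimensional sphere $\Sigma_k=\{x=\delta_k,\ |y|=a_k\}$. The function $G_k$ depends only on $(x,|y|)$ and equals $f_k(x)$ on the axis $y=0$. It is harmonic outside $\Sigma_k$ and tends to $+\infty$ at $\Sigma_k$.

Choose tubes $B_k=\{(x-\delta_k)^2+(|y|-a_k)^2<\varrho^2\}$ with a small $\varrho$. They are connected, have disjoint closures and avoid the axis. For some constant $C$ and sufficiently small $\varrho$,
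$$G_k>C>\sum_{j\ne k}G_j\qquad\text{on }B_k .$$

Take $L>C$ larger than the supremum of each $G_k$ outside $B_k$. Let $\chi$ be a smooth nondecreasing function with $\chi(s)=s$ for $s\le L$, and constant for large $s$. Then $u_k=\chi(G_k)$ is smooth on $\mathbb R^5$, equals $G_k$ outside $B_k$, and exceeds $C$ on $B_k$. The charge density $\rho_k=-\nabla^2u_k$ is supported in $B_k$.

Put $U_\varepsilon=\sum\varepsilon_ku_k$. It equals $F_\varepsilon$ on the axis and has the sign $\varepsilon_k$ throughout $B_k$. At infinity, $U_\varepsilon=O(|X|^{-3})$ and $\nabla U_\varepsilon=O(|X|^{-4})$.

The components of $\{U_\varepsilon\ne0\}$ are called *nodal domains*. Each tube lies in one of them. Each domain contains a tube, since otherwise $U_\varepsilon$ would vanish in it by the maximum principle. The domains therefore divide the indices $1,\dots,m$ into $N(\varepsilon)$ *clusters*, where $N(\varepsilon)$ is the number of domains. The signs $\varepsilon_k$ are constant on each cluster.

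**Step 2. The bound $Z_0(\varepsilon)\le2(N(\varepsilon)-1)$.** Take points $x_0<\dots<x_s$ on the axis at which $F_\varepsilon$ alternates in sign. Label each point by its nodal domain. Adjacent labels differ.

The domains are invariant under rotations of $y$, so they project to disjoint path-connected sets in the half-plane $(x,|y|)$. Disjoint paths in a half-plane cannot join interlaced pairs of boundary points. Hence the labels contain no subsequence $D,D',D,D'$ with $D\ne D'$.

Such a sequence on $N$ symbols has length at most $2N-1$. This is the Davenport–Schinzel bound, and it follows by induction. The symbol whose first occurrence is latest occurs only once. Deleting it, and at most one neighbour, leaves a sequence of the same kind. Thus $s\le2N-2$.

**Step 3. Comparison of energies.** Let $E(\varepsilon)=\int|\nabla U_\varepsilon|^2dX$. We claim that
$$E(\varepsilon')>E(\varepsilon)\quad\text{if }\varepsilon'\ne\pm\varepsilon\text{ and }\varepsilon'\text{ is constant on every cluster of }\varepsilon. \tag{14}$$

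On each nodal domain of $U_\varepsilon$ put $V=\pm|U_\varepsilon|$, with the sign that $\varepsilon'$ takes on the corresponding cluster. Put $V=0$ where $U_\varepsilon=0$. Then $V$ is Lipschitz, and $|\nabla V|=|\nabla U_\varepsilon|$ almost everywhere. Integration by parts gives
$$\int\nabla U_{\varepsilon'}\cdot\nabla V=\sum_k\varepsilon'_k\int\rho_kV=\sum_k\int\rho_k|U_\varepsilon|=\sum_k\varepsilon_k\int\rho_kU_\varepsilon=E(\varepsilon).$$
Consequently,
$$E(\varepsilon')-E(\varepsilon)=\int|\nabla(U_{\varepsilon'}-V)|^2\ge0 .$$

Equality would imply $U_{\varepsilon'}=V$, and so $F_{\varepsilon'}^2=F_\varepsilon^2$ on the axis. By analyticity, $F_{\varepsilon'}=\pm F_\varepsilon$. The $f_k$ are linearly independent, because their analytic continuations blow up at the different points $\delta_k+ia_k$. Equality therefore forces $\varepsilon'=\pm\varepsilon$, which proves (14).

**Step 4. Counting sign patterns.** Since $N(-\varepsilon)=N(\varepsilon)$, we may fix $\varepsilon_m=1$. Write $\varepsilon_k=(-1)^{z_k}$, so that the patterns are the points $z$ of $\mathbb F_2^{m-1}$, with $z_m=0$. We use the triangular criterion for linear independence, a standard tool in combinatorics.

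For each $\varepsilon$ choose one representative in every cluster. Let $\bar k$ be the representative of the cluster containing $k$. Define a polynomial over $\mathbb F_2$ by
$$P_\varepsilon(z)=\prod_{k\ne\bar k}(1+z_k+z_{\bar k}).$$
Its degree is at most $J(\varepsilon)=m-N(\varepsilon)$. It equals 1 exactly at the patterns that are constant on the clusters of $\varepsilon$.

In particular, $P_\varepsilon$ equals 1 at $\varepsilon$. By (14), it vanishes at every other pattern whose energy does not exceed $E(\varepsilon)$. When the patterns are ordered by energy, the matrix of values of the $P_\varepsilon$ is triangular with unit diagonal. These functions are therefore linearly independent.

The polynomial functions of degree at most $j$ on $\mathbb F_2^{m-1}$ form a space of dimension $\sum_{i\le j}\binom{m-1}{i}$. Hence
$$\#\{\varepsilon:\ \varepsilon_m=1,\ J(\varepsilon)\le j\}\le\sum_{i\le j}\binom{m-1}{i}\qquad\text{for every }j. \tag{15}$$
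So, for uniformly random signs, $J$ stochastically dominates a binomial variable with $m-1$ trials and probability $1/2$. The mean of $J$ is at least $(m-1)/2$, and the mean of $N-1=m-1-J$ is at most $(m-1)/2$. By Step 2, the mean of $Z_0$ is at most $m-1$.

**Step 5. Degenerate cases.** Any finite number of sign changes survives a small displacement of the points $(\delta_k,a_k)$. The bound on the mean of $Z_0$ therefore holds also when some of these points coincide.

It remains to include zeros without a sign change. For each $F_\varepsilon\not\equiv0$, take any finite set of its zeros. Enclose them in disjoint intervals at whose ends $F_\varepsilon\ne0$. For small $s>0$, the two functions $F_\varepsilon\pm sf_1$ keep the signs of $F_\varepsilon$ at the ends. At the enclosed zero they have opposite signs. Together they have at least two sign changes in each interval.

These two functions are the ones obtained from $F_\varepsilon$ by replacing $w_1$ with $(1\pm s)w_1$. Adding the bounds on the mean of $Z_0$ for the two modified families gives (13). ∎

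### *The maximum number of echoes*

Put
$$C_n=\frac{3^{n-1}}2\left[(2n-3)3^{n-1}+1\right],\qquad \mathcal N_n=\frac{3^{2n-1}-1}{2}+C_n=n\,9^{n-1}+\frac{3^{n-1}-1}{2}. \tag{16}$$

**Theorem 2.** *Every sequence of $n$ pulses has at most $\mathcal N_n$ echo moments. There is a nonempty open set of parameters $(\tau_k,a_k,\delta_k,d_k)$ on which it has exactly $\mathcal N_n$, for all admissible $g$, $\gamma_{1,2}$ and $\varphi_k$. On this set, $C_n$ of the echoes are caustic echoes, and the envelope diverges at each of them.*

*Proof of the upper bound.* The replacement $p\to-p$ changes the sign of $T_p$. Hence at most $(3^{2n-1}-1)/2$ front moments are positive.

Apply Theorem 1, with $w_k=\tau_ka_k^2$, to each set of $m$ pulses on which $\varepsilon_k\ne0$. This gives
$$\sum_{\varepsilon\in\{0,\pm1\}^n}Z(\varepsilon)\le\sum_{m=1}^n\binom nm2^m(m-1)=(2n-3)3^{n-1}+1. \tag{17}$$
There are $3^{n-1}$ choices of $\eta$. By the same symmetry, at most half of the pairs $(p,x_c)$ give a positive time. So at most $C_n$ caustic moments are positive, and Proposition 2(a) gives the bound.

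*Proof that the bound is attained.* Start from the sequence
$$\tau_k=\tau,\qquad \delta_k=0,\qquad a_k=5^ka,$$
with arbitrary positive delays. At the points $x=\pm5^ka$,
$$f_k=\frac{\tau}{2\sqrt2\,a_k},\qquad \sum_{j\ne k}f_j\le\sum_{j>k}\frac{\tau}{a_j}+\sum_{j<k}\frac{\tau a_j^2}{a_k^3}\le\frac{\tau}{a_k}\left(\frac14+\frac1{24}\right)<f_k .$$
So $F_\varepsilon(\pm5^ka)$ has the sign $\varepsilon_k$ whenever $\varepsilon_k\ne0$. Also $K_\varepsilon\ne0$ for $\varepsilon\ne0$, because the last nonzero term of $K_\varepsilon$ dominates. Both properties persist in a neighbourhood of this sequence, in which we also require $|\delta_k|<5a$.

Let $v(\varepsilon)$ be the number of sign changes among the nonzero entries of $\varepsilon$. Then $F_\varepsilon$ has at least $2v(\varepsilon)$ zeros in $|x|>5a$. For a fixed set of $m$ nonzero positions, $\sum2v(\varepsilon)=2^m(m-1)$. By Theorem 1 there are no other zeros. Thus (13) and (17) are equalities throughout the neighbourhood, and no zero coincides with any $\delta_k$.

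Next we make the zeros simple. If $\varepsilon_k\ne0$, a multiple zero of $F_\varepsilon$ requires $-\varepsilon_k\tau_k$ to be a critical value of the analytic function $a_k^{-2}\Omega_k^3\sum_{j\ne k}\varepsilon_jf_j$. When the other parameters are fixed, this excludes only countably many values of $\tau_k$. So all zeros are simple at almost every point of the neighbourhood. In a small ball around such a point, the zeros $x_c$ are analytic functions of the parameters.

Finally we separate the moments. Since $T_p'(x_c)=0$, a caustic moment $t_c=T_p(x_c)$ has the derivatives
$$\frac{\partial t_c}{\partial\delta_k}=-\varepsilon_kf_k(x_c),\qquad \frac{\partial t_c}{\partial\tau_k}=\varepsilon_k\cos\theta_k(x_c),\qquad \frac{\partial t_c}{\partial d_k}=\eta_k .$$
The first derivatives determine $\varepsilon$, because $f_k>0$. The second then determine $x_c$, because $\cos\theta_k$ is strictly increasing in $x$. The third determine $\eta$. The front moments are distinct linear functions that do not depend on the $\delta_k$.

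Any two of the moments therefore have different gradients. They are all different on an open dense subset of the ball. There the list of moments is symmetric under $t\to-t$, and only the pathway $p=0$ gives zero. Exactly $\mathcal N_n$ moments are positive. Proposition 2(b) and formula (11) complete the proof. ∎

**Table.** Maximum numbers of echo signals.

| $n$ | Front echoes, including Hahn echoes | Caustic echoes $C_n$ | Total $\mathcal N_n$ |
|---|---|---|---|
| 1 | 1 | 0 | 1 |
| 2 | 13 | 6 | 19 |
| 3 | 121 | 126 | 247 |
| 4 | 1093 | 1836 | 2929 |

For $n\ge3$ the caustic peaks alone outnumber all the echoes allowed by the short-pulse analogy. The bound of [13] in place of Theorem 1 would give only $\mathcal N_3\le283$.

### *Pulses with sudden jumps*

Suppose that only $q$ of the $n-1$ delays are nonzero. At the other junctions the amplitude and frequency jump during a pulse. The maximum number of echoes is then
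$$n\,3^{\,n-1+q}+\frac{3^q-1}{2}. \tag{18}$$

For the upper bound, only $q$ of the indices $\eta_k$ affect $T_p$. The two counts in Theorem 2 become $(3^{n+q}-1)/2$ and $3^q[(2n-3)3^{n-1}+1]/2$, and their sum is (18).

For attainment, use the same construction with $\varphi_k=0$ at each jump. Summing over $\eta_k$ replaces the two factors at the jump by $W_{\varepsilon_{k+1}\varepsilon_k}(\theta_{k+1}-\theta_k)$. This is nonzero for large positive $x$, since $a_{k+1}\ne a_k$. The running amplitude along zero indices tends to 1 as $x\to+\infty$. So every summed amplitude is a nonzero analytic function, which is all that the proof of Proposition 2(b) needs.

In particular, one pulse with one jump can give six echoes, where the short-pulse analogy [8] gives four.

## 6. Results for two pulses

Let $n=2$ and $d_1=d$. The function $F_\varepsilon$ can vanish only if $\varepsilon_1=-\varepsilon_2$. The condition $f_1=f_2$ is the equation
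$$(x-\delta_2)^2+a_2^2=\kappa\left[(x-\delta_1)^2+a_1^2\right],\qquad \kappa=\left(\frac{\tau_2a_2^2}{\tau_1a_1^2}\right)^{2/3}, \tag{19}$$
which is at most quadratic. For each real root $x_j$ put
$$t_j^*=\left|\tau_2\cos\theta_2(x_j)-\tau_1\cos\theta_1(x_j)\right|.$$
The caustic echoes appear at
$$t_j^*,\qquad t_j^*+d,\qquad |t_j^*-d|\qquad (j=1,2). \tag{20}$$

**Equal amplitudes and frequencies.** Here $f_1$ and $f_2$ are proportional, so there are no caustics. For generic $\tau_1,\tau_2,d$, Proposition 2 gives exactly thirteen echoes. This is the number reported in [7, 8].

**Equal frequencies, different amplitudes.** The roots of (19) are symmetric about the common carrier, so $t_1^*=t_2^*$ and there are at most sixteen echoes. Let $a_2>a_1$. Two roots exist when $(a_1/a_2)^2<\tau_2/\tau_1<a_2/a_1$. At these roots $\Omega_2=\sqrt\kappa\,\Omega_1$ and $\cos^2\theta_1=(a_2^2-\kappa a_1^2)/(a_2^2-a_1^2)$, which gives
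$$t^*=\frac{\left[(a_2\tau_1)^{2/3}-(a_1\tau_2)^{2/3}\right]^{3/2}}{\sqrt{a_2^2-a_1^2}}. \tag{21}$$
This moment depends on the amplitudes only through their ratio. It does not depend on the line shape or on relaxation.

**A sequence with nineteen echoes.** Take
$$a_2=3a_1,\qquad \delta_1=0,\qquad \delta_2=3a_1,\qquad \tau_2=3\tau_1,\qquad d=9\tau_1 .$$
Then $\kappa=9$, and (19) has the simple roots $x=3a_1/4$ and $x=-3a_1/2$. They give $t_1^*=12\tau_1/5$ and $t_2^*=6\tau_1/\sqrt{13}$.

In units of $\tau_1$, the front echoes are at $1,2,\dots,13$. The caustic echoes are at
$$\frac6{\sqrt{13}},\qquad \frac{12}5,\qquad \frac{33}5,\qquad 9-\frac6{\sqrt{13}},\qquad 9+\frac6{\sqrt{13}},\qquad \frac{57}5 .$$
All the assumptions of Proposition 2(b) hold, so there are exactly nineteen echoes. The choice $d=5\tau_1/4$ also gives nineteen, and it satisfies the conditions $d>\tau_1$ and $\tau_2>\tau_1+d$ imposed in [8].

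These are predictions of the model; no measurements or simulations are reported. The number of signals resolved at finite $\lambda$ depends on the pulse areas and on the weight of the line near the points $x_j$, as (12) shows. A spread of the RF enhancement factor, which is not included here, would in general broaden the caustic peaks.

## 7. Conclusion

The intensity envelope after $n$ wide rectangular pulses has been obtained for arbitrary amplitudes, frequencies and relaxation rates. Its singular points are of two kinds: the front echoes of the short-pulse analogy, and caustic echoes produced by extrema of the delay function of a pathway.

Their maximum total number is exactly $n\,9^{n-1}+(3^{n-1}-1)/2$, and it is attained on an open set of pulse parameters. The limit of thirteen echoes holds for two pulses of equal amplitude and frequency. For two arbitrary pulses the limit is nineteen, and the additional moments are given by (19) and (20).
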